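\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem{claim}
\declaretheorem[numbered=no,name=Finiteness Problem]{problem}

\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}

\title{Undecidability of the finiteness problem for vertex-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is $k$-vertex-critical if its chromatic number is $k$ and drops whenever a vertex is deleted.
The finiteness problem asks, for an integer $k$ and a finite family $\cF$ of graphs, whether only finitely many $k$-vertex-critical graphs contain no member of $\cF$ as an induced subgraph.
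The answer is known when $\cF$ is a single graph, and for many small families.
We prove that the general problem is undecidable, and in fact $\Sigma_2$-complete, for every fixed $k\ge 4$, even if $\cF$ is required to contain the path on 50 vertices.
Our second result is that for every fixed $k\ge 9$ the same holds for subclasses of $2P_2$-free graphs, and hence for subclasses of $P_5$-free graphs.\\

\noindent\textbf{Keywords:} graph coloring, critical graph, forbidden induced subgraph, undecidability.
\end{abstract}

\section{Introduction}

Let $\cF$ be a family of graphs.
A graph is \emph{$\cF$-free} if none of its induced subgraphs is isomorphic to a member of $\cF$, and \emph{$H$-free} if it is $\{H\}$-free.
A graph is \emph{$k$-vertex-critical} if its chromatic number is $k$ and drops whenever a vertex is deleted.
These graphs are the minimal obstructions for $(k-1)$-coloring.
When only finitely many of them are $\cF$-free, one can test $(k-1)$-colorability of an $\cF$-free graph by searching for them, and every negative answer has a certificate of bounded size.
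This has made the following question the subject of a long series of papers.
We take its name from Belavadi and Ho\`ang~\cite[Problem~1.1]{BH}; see also~\cite{Joo}.

\begin{problem}
Given an integer $k$ and a finite family $\cF$ of graphs, are there only finitely many $k$-vertex-critical $\cF$-free graphs?
\end{problem}

We write $P_t$ for the $t$-vertex path, $G+H$ for a disjoint union, and $\ell H$ for $\ell$ disjoint copies of $H$.
A \emph{linear forest} is a disjoint union of paths.
For $k\le 2$ the problem is trivial.
For $k=3$ the critical graphs are the odd cycles, so the answer is yes exactly when some member of $\cF$ is a linear forest.
For a single forbidden graph the problem is also solved, by the next two theorems.

\begin{theorem}[Chudnovsky, Goedgebeur, Schaudt and Zhong~\cite{CGSZ}]\label{thm:CGSZ}
The number of 4-vertex-critical $H$-free graphs is finite exactly when $H$ is an induced subgraph of $P_6$, of $2P_3$, or of $P_4+\ell P_1$ for some $\ell$.
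\end{theorem}

\begin{theorem}[Rz\k{a}\.zewski~\cite{Rza}]\label{thm:Rza}
For all $k$ and $\ell$, the number of $k$-vertex-critical $(P_4+\ell P_1)$-free graphs is finite.
\end{theorem}

For $k\ge5$ it was already known that the number is infinite whenever $H$ is not an induced subgraph of any $P_4+\ell P_1$; see~\cite{CHS}.
With two or more forbidden graphs, the problem has been solved for particular families, and no general criterion has been found.

\subsection{Our contribution}

We settle the general problem by showing that no effective criterion exists.
This holds for every $k\ge 4$, even when long induced paths are excluded.

\begin{restatable}{theorem}{firstmain}\label{thm:paths}
Fix $k\ge 4$.
The Finiteness Problem is undecidable, and more precisely $\Sigma_2$-complete, for finite families $\cF$ with $P_{50}\in\cF$.
\end{restatable}

Much of the work on the problem concerns subclasses of $P_5$-free graphs, for which $k$-colorability is solvable in polynomial time for every fixed $k$~\cite{HKLSS}.
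Our second theorem shows that this restriction does not help either.

\begin{restatable}{theorem}{secondmain}\label{thm:2P2}
Fix $k\ge 9$.
The Finiteness Problem is undecidable, and more precisely $\Sigma_2$-complete, for finite families $\cF$ with $2P_2\in\cF$.
\end{restatable}

Here $\Sigma_2$ refers to the arithmetical hierarchy.
Completeness implies that neither the yes-instances nor the no-instances are recursively enumerable.
So no method of exhaustive generation can confirm all the finite cases, and no effective search for constructions can confirm all the infinite ones.

Together with Theorem~\ref{thm:Rza}, we obtain a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $H$ be a linear forest, let $k\ge 9$, and restrict the Finiteness Problem to families containing $H$.
If $H$ is an induced subgraph of $P_4+\ell P_1$ for some $\ell$, the answer is always yes.
Otherwise the problem is $\Sigma_2$-complete.
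\end{corollary}

The proof also gives the following.

\begin{corollary}\label{cor:more}
In the setting of either Theorem~\ref{thm:paths} or Theorem~\ref{thm:2P2}:
\begin{enumerate}[(a)]
\item it is undecidable whether all $\cF$-free graphs are $(k-1)$-colorable, even under the promise that the number of $k$-vertex-critical $\cF$-free graphs is zero or infinite;
\item no computable function of $\cF$ bounds the order of the $k$-vertex-critical $\cF$-free graphs whenever their number is finite.
\end{enumerate}
\end{corollary}

Our main tool is the \emph{propagation path} of Chudnovsky \emph{et al.}~\cite{CGSZ}.
This is a path whose vertices have two available colors each, and along which every color forces the next.
In a minimal obstruction the forcing has no shortcut, which restricts the chords of the path.
In~\cite{CGSZ} this restriction is used to prove that the path is short.
We use it to store a computation on a long path.
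The chords that are still allowed affect neither colorability nor criticality, so they can carry data.
The absence of shortcuts makes consecutive vertices recognizable inside a bounded induced subgraph, so finitely many forbidden graphs can check the data.
Finally, the path of a graph that is not colorable has no gaps, so the whole computation must be present.

We do not claim that the constants 50 and 9 are best possible.
Decidability remains open for $k=4$ and $P_t$-free graphs with $7\le t\le 49$, and for $2P_2$-free graphs with $5\le k\le 8$.
The families we construct are large, so our results do not address two forbidden graphs.

\subsection{Previous work}

For every $k$ there are finitely many $k$-vertex-critical $\{P_6,C_4\}$-free graphs~\cite{HH}, and more generally $\{P_t,K_{s,s}\}$-free graphs~\cite{KP}.
For $k\ge5$, the families $\{P_5,H\}$ have been classified when $H$ has four vertices~\cite{CGHS} and when $H$ is bipartite~\cite{BC}.
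Jooken~\cite{Joo} recently settled the cases where $H$ is the chair or the cricket.
Goedgebeur and Schaudt~\cite{GS} gave a generation algorithm that proves finiteness whenever it terminates.
We know of no earlier undecidability result for the Finiteness Problem.

Our critical graphs are spanning subgraphs of circular cliques.
With three colors these circular cliques are the graphs of Pokrovskiy described in~\cite{CGSZ}.
With four colors they are the $2P_2$-free graphs of Ho\`ang \emph{et al.}~\cite{HMRSV}.

Checking a computation by local rules is a classical technique; see B\"uchi~\cite{Buc}, and Post~\cite{Post} for words that are extended at one end while being read at the other.
Cherlin~\cite{Che} discussed decision problems whose input is a finite set of forbidden substructures, and Braunfeld~\cite{Bra} used tilings to prove that the joint embedding property is undecidable for such classes of graphs.
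The additional difficulty here is that the encoding must avoid long induced paths, and must not create any unintended critical graphs.

\subsection{Structure of the paper}

Section~\ref{sec:prelims} contains notation and defines staircases, the objects that carry our data.
In Section~\ref{sec:computation} we encode a Turing machine by local conditions on a staircase.
In Section~\ref{sec:tracks} we turn every staircase into a critical graph, called a track, in two ways.

The next two sections show that there are no unintended critical graphs.
In Section~\ref{sec:frame} we prove that a graph that is locally a track, and is not colorable, contains a certain bounded part of a track.
In Section~\ref{sec:critical} we follow a propagation path from this part and recover a whole track.
The main results are derived in Section~\ref{sec:together}.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and $[m]=\{1,\dots,m\}$.
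For $Y\subseteq V(G)$, the subgraph induced on $Y$ is $G|Y$, and $G\setminus Y=G|(V(G)\setminus Y)$.
The open and closed neighborhoods of $x$ are $N(x)$ and $N[x]$.
An \emph{embedding} of $G$ in $T$ is an isomorphism from $G$ to an induced subgraph of $T$.
A \emph{chain graph} is a bipartite graph in which the neighborhoods of the vertices on one side are nested.
Chain graphs are $2P_2$-free.

Bipartite graphs and complements of chordal graphs are perfect.
We also use the strong perfect graph theorem~\cite{CRST}: every imperfect graph has an induced subgraph that is an odd cycle of length at least five or the complement of one.

Our Turing machines have a one-way infinite tape, start on the blank tape, never leave the tape, and never stop.
Each has a \emph{designated} state.
The set of machines that visit the designated state only finitely often is $\Sigma_2$-complete.
This is a standard form of the $\Sigma_2$-completeness of finiteness for recursively enumerable sets~\cite{Soa}: let the machine enumerate such a set and visit the designated state once for each new element.

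\subsection{Staircases and views}

Let $m\ge1$.
A \emph{staircase on $[m]$} is a set $E\subseteq\{(i,j):1\le i<j\le m\}$ such that $(i,j)\in E$ implies $(i',j')\in E$ whenever $1\le i'\le i$ and $j\le j'\le m$.
We also regard $E$ as an $m\times m$ matrix of zeros and ones.

Let $J_1,J_2,J_3$ be nonempty intervals of $[m]$, which may overlap or coincide.
The \emph{view of $E$ on $J_1,J_2,J_3$} records the lengths of the intervals, which of them contain $1$, which of them contain $m$, and the nine submatrices of $E$ with rows $J_a$ and columns $J_b$, for $a,b\in[3]$.
It does not record the positions of the intervals.
A staircase \emph{avoids} a set $\cV$ of views if none of its views belongs to $\cV$.

\section{Staircases that encode a computation}\label{sec:computation}

This section contains all that we need about Turing machines.

\begin{lemma}\label{lem:views}
From a Turing machine one can compute a finite set $\cV$ of views with the following property.
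Let $I$ be the set of all $m$ such that some staircase on $[m]$ avoids $\cV$.
Then $I$ is empty if and only if the machine never visits its designated state, and $I$ is finite if and only if it visits that state finitely often.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:views}}

Let the alphabet $\Lambda$ consist of the tape symbols, including the blank $\square$, a separator $\#$, and the pairs of a state and a tape symbol, which describe the cell under the head.
A letter is \emph{marked} if it is a pair whose state is the designated one.
Let $W_t\in\Lambda^{t+2}$ describe the first $t+2$ cells after $t$ steps, and write
\[
a_1a_2a_3\ldots=W_0\#W_1\#W_2\#\ldots.
\]
This word has one marked letter for each visit to the designated state.

Put $a_{-1}=\square$, $a_0=\#$ and $e_i=a_{i-2}a_{i-1}a_i$ for $i\ge1$.
For a triple $e\in\Lambda^3$ with middle letter $\#$, let $\varphi(e)$ be the two-letter word $\square\#$.
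For any other triple, let $\varphi(e)$ be the letter that replaces the middle letter in one step of the machine, chosen arbitrarily if the triple cannot occur.
Then
\[
a_1a_2a_3\ldots=a_1\varphi(e_1)\varphi(e_2)\ldots.
\]
Let $\pi(i)$ be the position at which $\varphi(e_i)$ begins.
Thus $\pi(1)=2$, $\pi(i+1)=\pi(i)+|\varphi(e_i)|$, and $\pi(i)>i$.

Let $B=|\Lambda|^3+5$, and identify the triples with the integers $5,\dots,B-1$.
Let $D_e$ be the $B\times B$ matrix whose $(i,j)$ entry is $1$ exactly when $i\le c\le j$ for some $c\in\{2,3,e\}$.
For a staircase $E$ on $[m]$, we say that $[x,y,e]$ \emph{holds} if $0\le x,y\le m-B$ and the submatrix with rows $x+1,\dots,x+B$ and columns $y+1,\dots,y+B$ equals $D_e$.
We impose three rules.

\begin{enumerate}[(S1)]
\item We have $m\ge 2B$, and $[0,B,e_1]$ holds.
\item Suppose that $[x,y,e]$ and $[y+(d-1)B,\,y',\,e']$ hold, where $0\le d<|\varphi(e)|$.
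Let $y''=y'+|\varphi(e')|B$.
Let $e''$ consist of the last two letters of $e'$ followed by letter number $d+1$ of $\varphi(e)$.
If $y+dB$ and $y''$ are at most $m-B$, then $[y+dB,\,y'',\,e'']$ holds.
\item If $[x,y,e]$ holds and $y+(|\varphi(e)|+1)B>m$, then the last letter of $e$ is marked.
\end{enumerate}

Every violation can be recognized from a view on intervals of length at most $3B$.
For (S1) take $[1,\min(m,2B)]$.
For (S2) take $[x+1,x+B]$, $[y+(d-1)B+1,\,y+(d+1)B]$ and $[y'+1,y''+B]$.
For (S3) take $[x+1,x+B]$ and $[y+1,m]$.
Let $\cV$ be the set of views, on intervals of length at most $3B$, that show a violation.
It is finite and computable, and a staircase avoids it exactly when the three rules hold.
The lemma now follows from the next claim.

\begin{claim}\label{clm:rules}
Some staircase on $[m]$ satisfies (S1)--(S3) if and only if there is an index $g$ such that $a_g$ is marked and $\pi(g)B\le m<\pi(g+1)B$.
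\end{claim}
\begin{proof}
Both statements imply $m\ge 2B$, so we assume this.
Let $g$ be the unique index with $\pi(g)B\le m<\pi(g+1)B$.
Put $x_j=(j-1)B$ and $y_j=(\pi(j)-1)B$.

Suppose that $E$ satisfies the rules.
We show by induction that $[x_j,y_j,e_j]$ holds for all $j\le g$.
For $j=1$ this is (S1).
For $1<j\le g$, write $j=\pi(i)+d$ with $0\le d<|\varphi(e_i)|$.
Then $i<j$ and $x_j=y_i+dB$, and $a_j$ is letter number $d+1$ of $\varphi(e_i)$.
Rule (S2), applied to $[x_i,y_i,e_i]$ and $[x_{j-1},y_{j-1},e_{j-1}]$, gives $[x_j,y_j,e_j]$.
Finally, (S3) applied to $[x_g,y_g,e_g]$ shows that $a_g$ is marked.

Conversely, suppose that $a_g$ is marked.
Let $E$ be the smallest staircase containing the pairs $(x_j+c,y_j+c)$ for $j\le g$ and $c\in\{2,3,e_j\}$.
These pairs increase strictly in both coordinates.
Hence $[x_j,y_j,e_j]$ holds for all $j\le g$.
Moreover, these pairs are exactly the \emph{corners} of $E$, that is, the pairs $(i,j)\in E$ with $(i+1,j),(i,j-1)\notin E$.

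If $[x,y,e]$ holds, then $(x+2,y+2)$ and $(x+3,y+3)$ are corners.
Two corners in consecutive rows must come from one index $j$ with $c=2,3$.
So $(x,y,e)=(x_j,y_j,e_j)$ for some $j\le g$.
The premises of (S2) can therefore only be the two used in the induction above, with $j=\pi(i)+d$.
If $y''=y_j\le m-B$, then $j\le g$ and the conclusion of (S2) holds.
Rule (S3) applies only to $[x_g,y_g,e_g]$, and (S1) is clear.
\end{proof}

\section{Tracks}\label{sec:tracks}

We now attach a critical graph to every staircase.
There are two types of construction, with the following parameters; $r$ is the number of colors.
\[
\text{\emph{Sparse type}: } r=3,\ p=12,\ b=8.
\qquad\quad
\text{\emph{Dense type}: } r=8,\ p=8,\ b=7.
\]
Let $m\ge 1$ and $n=p(m+3)$.
Let $\Gamma$ be the graph on $v_0,\dots,v_n$ in which $v_i$ and $v_j$, for $i<j$, are adjacent exactly when
\[
j-i\in\{1,n\}\quad\text{or}\quad j-i\not\equiv 0,1 \pmod r.
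\]
The \emph{residue} of $v_j$ is $j$ modulo $p$.
The \emph{palette} is the clique $\{v_0,\dots,v_{r-1}\}$, and $V_a$ is the set of vertices outside the palette that have residue $a$.

The \emph{frame} consists of the \emph{initial part} $v_0,\dots,v_{2p-1}$ and the \emph{final part} $v_{n-p},\dots,v_n$.
It has $3p+1$ vertices, and we identify the frames for different values of $m$ in the obvious way.
The other vertices are \emph{inner}.
They form $m$ \emph{rows}: for $t\in[m]$, row $t$ consists of the vertices $v(t,a)=v_{p(t+1)+a}$ with $0\le a<p$.

First we define a spanning subgraph $T(\emptyset)$ of $\Gamma$.
\begin{itemize}
\item In the sparse type, keep the edges with an end in the palette, the edges $v_iv_{i+1}$, and the edges $v_iv_j$ with $i<j$ and $j-i\equiv 11\pmod{12}$.
\item In the dense type, keep all edges except those between $V_1$ and $V_5$.
\end{itemize}
For a staircase $E$ on $[m]$, the \emph{track} $T(E)$ is obtained from $T(\emptyset)$ by switching the adjacency of $v(t,3)$ and $v(t',b)$ for every $(t,t')\in E$.
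In the dense type this deletes edges.
In the sparse type it adds edges $v_iv_j$ with $i<j$ and $j-i\equiv5\pmod{12}$, and these are edges of $\Gamma$.
So every track is a spanning subgraph of $\Gamma$.

We will use the following consequence of the definition.
\begin{equation}\label{eq:determined}
\begin{minipage}[c]{0.85\textwidth}\em
In $T(\emptyset)$, the adjacency of $v_i$ and $v_j$ with $i<j$ depends only on their residues, on which frame vertices they are (if any), and on whether $j=i+1$.
\end{minipage}
\end{equation}

For $0\le h\le n$, define $c_h(v_i)=i \bmod r$ for $i<h$, and $c_h(v_i)=(i-1)\bmod r$ for $i>h$.

\begin{lemma}\label{lem:tracks}
Every track $T$ has the following properties.
\begin{enumerate}[(a)]
\item $T$ is $(r+1)$-vertex-critical, and $c_h$ is an $r$-coloring of $T\setminus\{v_h\}$ for every $h$.
\item If $i,j\ge r$ and $j\equiv i+1\pmod p$, then $v_i$ and $v_j$ are adjacent if and only if $j\le i+1$.
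\item The residue of an inner vertex is determined by its neighborhood in the frame, by a rule that depends only on the type.
\item If $T$ is sparse, it is $P_{50}$-free.
\item If $T$ is dense, it is $2P_2$-free, the graph $T\setminus(V_1\cup V_5)$ is perfect, and every clique of size $8$ lies in the frame.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:tracks}}\label{sec:circle}

Suppose that $T$ has an $r$-coloring, and name the colors by the residues modulo $r$ so that $v_i$ has color $i$ for $i<r$.
For $j\ge r$, the neighbors of $v_j$ in the palette exclude all colors other than $j-1$ and $j$.
Since $v_j$ is adjacent to $v_{j-1}$, induction shows that $v_j$ has color $j$.
In the language of~\cite{CGSZ}, the colors are forced along a propagation path.
But then the adjacent vertices $v_n$ and $v_0$ both have color $0$, a contradiction.

Next, let $i<j$ and $c_h(v_i)=c_h(v_j)$.
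If $i$ and $j$ are on the same side of $h$, then $j-i\equiv0\pmod r$ and $j-i\neq n$.
Otherwise $j-i\equiv1\pmod r$ and $j-i\neq1$.
In both cases $v_iv_j$ is not an edge of $\Gamma$.
This proves (a).

Assertion (b) follows from the definition; note that if $j<i$, then $i-j\equiv-1\pmod p$.
For (c), let $v_j$ be inner.
In the dense type, its non-neighbors in the palette are the two vertices with residues $j-1$ and $j$.
In the sparse type, its only neighbor among $v_3,\dots,v_{14}$ is the one with residue $j+1$.

The edges of a sparse track are covered by sixteen $2P_2$-free subgraphs.
These are the twelve chain graphs between $V_a$ and $V_{a+1}$ given by (b), the chain graph between $V_3$ and $V_8$, and three stars centered in the palette.
An induced matching has at most one edge in each of them.
Since $P_{50}$ has an induced matching with 17 edges, (d) follows.

For the rest of the proof let $T$ be dense, and put $q=m+3$, so that $n=8q$.
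Place $v_j$ at the point $jq$ of the circle $\mathbb Z_{8q+1}$; this is a bijection.
If $j-i=8s+e$ with $0\le e<8$, then the points of $v_i$ and $v_j$ differ by $eq-s$.
It follows that two vertices are non-adjacent in $\Gamma$ exactly when their distance on the circle is less than $q$.
For $1\le a\le 7$, the set $V_a$ consists of the $q-1$ points strictly between $(a-1)q$ and $aq$.

Let $X$ be the complement of $T$.
Its \emph{short} edges join the points at distance less than $q$.
Its other edges are \emph{long}.
They form a complete bipartite graph between $V_1$ and $V_5$ and a chain graph between $V_3$ and $V_7$.
The ends of a long edge are at distance more than $3q$.
Each of $V_1,V_3,V_5,V_7$ is a clique of $X$, and no short edge joins two of these four sets.
On any arc of length at most $4q$, the short edges form an interval graph.

\begin{claim}\label{clm:C4}
$X$ has no induced cycle of length four, and $X\setminus(V_1\cup V_5)$ is chordal.
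\end{claim}
\begin{proof}
Suppose that $C$ is an induced cycle of length four.
If all its edges are short, it lies on an arc of length less than $2q$, which is impossible in an interval graph.
It cannot have exactly one long edge, since three short edges span a distance less than $3q$.
Two long edges of $C$ cannot share an end, since their other ends would lie in one clique $V_a$.
So $C$ consists of long edges $xy$ and $x'y'$ and short edges $xx'$ and $yy'$.
Then $x,x'$ lie in one set $V_a$, and $y,y'$ lie in the opposite one.
This contradicts the fact that the edges between these two sets form a chain graph.

Deleting $V_1\cup V_5$ leaves two arcs, each inducing an interval graph.
Every edge between the arcs joins the clique $V_3$ to the clique $V_7$.
An induced cycle of length at least four must therefore use two such edges.
Their ends span a cycle of length three or four, which must be the whole cycle.
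We have just excluded this.
\end{proof}

By Claim~\ref{clm:C4}, $T$ is $2P_2$-free and $T\setminus(V_1\cup V_5)$ is perfect.
Finally, a clique of size $8$ divides the circle into seven arcs of length $q$ and one of length $q+1$.
So it consists of eight consecutive vertices of the cycle $v_0$-$v_1$-$\ldots$-$v_n$-$v_0$.
It meets the palette, since otherwise it would meet both $V_1$ and $V_5$.
Thus it lies in $\{v_{n-6},\dots,v_n,v_0,\dots,v_{14}\}$, which is part of the frame.
This proves (e), and with it Lemma~\ref{lem:tracks}.

\section{Finding the frame}\label{sec:frame}

In this section and the next, we fix one of the two types, and all tracks are of that type.
Every proper induced subgraph of a track is $r$-colorable.
We need a version of this fact for graphs that only look locally like a track.

\begin{lemma}\label{lem:frame}
There is a constant $N_0\ge 50$ with the following property.
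Let $G$ be a graph that is not $r$-colorable, and suppose that every induced subgraph of $G$ with at most $N_0$ vertices embeds in a track.
Then there is a set $R\subseteq V(G)$ with $|R|\le N_0$ such that the image of every embedding of $G|R$ in a track contains the frame.
\end{lemma}

The idea is to color a track that has lost a frame vertex by a rule whose failure would be visible on a bounded number of vertices.
We describe these rules first.

\subsection{Recipes}

Let $G$ be a graph and $R\subseteq V(G)$.
A \emph{recipe over $R$} consists of a map $f:R\cup 2^R\to[r]$ and nonnegative integers $\rho_1,\dots,\rho_r$ with sum at most $r$.
It divides $V(G)$ into $r$ \emph{parts}: a vertex $x\in R$ goes to part $f(x)$, and a vertex $x\notin R$ goes to part $f(N(x)\cap R)$.
For $R\subseteq Y\subseteq V(G)$, the recipe \emph{works on $Y$} if, for every $i$, the vertices of $Y$ in part $i$ induce a perfect graph with clique number at most $\rho_i$.
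In that case $G|Y$ is $r$-colorable.

A vertex of a track is \emph{special} if it lies in the frame or is one of $v_{2p}$ and $v_{n-p-1}$.
We partition a track into $4p+3$ \emph{sorts}.
Each special vertex forms a sort by itself, and the other vertices are grouped by residue.

\begin{lemma}\label{lem:recipe}
Let $T$ be a track and $R\subseteq Y\subseteq V(T)$.
Suppose that some frame vertex $v_h$ is not in $Y$, and that $R$ meets every sort that $Y$ meets.
Then some recipe over $R$ works on $Y$.
\end{lemma}
\begin{proof}
All special vertices of $Y$ lie in $R$.
Since $v_h$ is in the frame, the color $c_h(v_j)$ of an inner vertex depends only on $j\bmod r$.
This gives the following.
\begin{equation}\label{eq:easy}
\begin{minipage}[c]{0.85\textwidth}\em
If, for the vertices $v_j\in Y\setminus R$, the neighborhood in $R$ determines $j \bmod r$, then the color classes of $c_h$ yield a recipe that works on $Y$.
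\end{minipage}
\end{equation}

\subparagraph{The sparse type.}
A non-special vertex $v_j$ has exactly one neighbor in the palette, the vertex $v_i$ with $i\equiv j+1\pmod 3$.
So \eqref{eq:easy} applies if $Y$ contains two palette vertices.
Otherwise, let one part consist of the palette vertex in $Y$, if there is one, and let another part contain everything else.
The second part is bipartite, because every edge $v_iv_j$ outside the palette has $j-i$ odd.
This recipe works with bounds $1$ and $2$.

\subparagraph{The dense type.}
Suppose first that $Y$ contains a clique $K$ of size $8$.
By Lemma~\ref{lem:tracks}(e), $K$ lies in the frame, and hence in $R$.
Let $c$ be the restriction of $c_{2p}$ to the frame; it uses every color exactly once on $K$.
A non-special vertex $v_j$ is non-adjacent in $\Gamma$ to a frame vertex $u$ exactly when $c(u)\in\{j-1,j\}$.
In $T$ it has at most one further non-neighbor in $K$.
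This can only happen if $j\equiv1$, when the further non-neighbor lies in $V_5$ and has color $4$ or $5$, or if $j\equiv5$, when it lies in $V_1$ and has color $0$ or $1$.
In all cases $\{j-1,j\}$ is the only pair of cyclically consecutive colors on the non-neighbors of $v_j$ in $K$.
So \eqref{eq:easy} applies.

We may now assume that $T|Y$ has clique number at most $7$.
We use the complement $X$ of $T$ and the circle from Section~\ref{sec:circle}.
Each of $V_1$ and $V_5$ is a union of sorts, so it meets $R$ if it meets $Y$.
Recall that $T\setminus(V_1\cup V_5)$ is perfect.
If $Y$ meets neither set, a recipe with a single nonempty part works.

Suppose that $Y$ meets both sets, and choose $x\in R\cap V_1$ and $y\in R\cap V_5$.
The short edges at $x$ stay within the arc $(-q,2q)$, and those at $y$ stay within $(3q,6q)$.
Therefore $N_X[x]\cap N_X[y]=V_1\cup V_5$.
So some recipe over $R$ divides $Y$ into $Y\cap(V_1\cup V_5)$, which is stable in $T$, and the rest, which is perfect.
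It works with bounds $1$ and $7$.

Finally, suppose that $Y$ meets exactly one of $V_1$ and $V_5$, and choose $x\in R$ in that set.
Divide $Y$ into $Y\cap N_X[x]$ and $Y\setminus N_X[x]$.
No long edge joins $x$ to $Y$, so the first part consists of points at distance less than $q$ from $x$.
It is covered by two cliques of $X$, one on each side of $x$, and so it is bipartite in $T$.
The second part is disjoint from $V_1\cup V_5$, and hence perfect.
All its vertices are adjacent to $x$ in $T$, so its clique number is at most $6$.
This recipe works with bounds $2$ and $6$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:frame}}

By Lemma~\ref{lem:tracks}, tracks are $P_{50}$-free and have no clique of size $r+1$.
Since $N_0\ge50$, the same holds for $G$.

As $G$ is not $r$-colorable, no recipe works on $V(G)$.
By the strong perfect graph theorem, every recipe has a \emph{witness}: a subset of one of its parts, say part $i$, that induces a clique of size $\rho_i+1$, an odd cycle of length at least five, or the complement of such a cycle.
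A witness has at most $50$ vertices.

Let $R_0=\emptyset$.
Obtain $R_{j+1}$ from $R_j$ by adding one witness for every recipe over $R_j$.
Then no recipe over $R_j$ works on $R_{j+1}$.
Put $R=R_{4p+4}$.
The number of recipes over $R_j$ is bounded in terms of $|R_j|$ and $r$, so $|R|$ is bounded by a constant that depends only on the type.
Let $N_0\ge 50$ be such a constant.

Consider an embedding of $G|R$ in a track.
There are only $4p+3$ sorts, so for some $j\le 4p+3$ the images of $R_j$ and $R_{j+1}$ meet the same sorts.
If the image of $R$ omitted a frame vertex, Lemma~\ref{lem:recipe} would give a recipe over $R_j$ that works on $R_{j+1}$.
This is impossible, and Lemma~\ref{lem:frame} follows.

\section{Classes whose critical graphs are tracks}\label{sec:critical}

We can now translate conditions on staircases into forbidden induced subgraphs.

\begin{lemma}\label{lem:main}
From a finite set $\cV$ of views one can compute a finite family $\cF$ of graphs such that:
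\begin{enumerate}[(a)]
\item the $(r+1)$-vertex-critical $\cF$-free graphs are, up to isomorphism, exactly the tracks $T(E)$ for which $E$ avoids $\cV$;
\item every $\cF$-free graph is $(r+1)$-colorable;
\item every $\cF$-free graph is $P_{50}$-free in the sparse type, and $2P_2$-free in the dense type.
\end{enumerate}
\end{lemma}

\subsection{The forbidden graphs}

Call an embedding of a graph in $T(E)$ \emph{legal} if, whenever the image contains all rows $t\in J_1\cup J_2\cup J_3$ for intervals $J_1,J_2,J_3$, the view of $E$ on these intervals is not in $\cV$.
A restriction of a legal embedding is legal.
Let $\lambda\ge1$ bound the lengths of the intervals in the views of $\cV$, and put
\[
N_1=14p\lambda,\qquad N=N_0+N_0^{3p+1}N_1.
\]
Let $\cF$ be the family of graphs with at most $N$ vertices that have no legal embedding in any track.

This family is computable.
Indeed, suppose that $H$ has a legal embedding in $T(E)$.
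Shorten each maximal run of rows that miss the image to a single row, and restrict $E$ to the remaining rows.
By \eqref{eq:determined}, we obtain an embedding of $H$ in a track with at most $2|V(H)|+1$ rows.
It is legal, because the views on intervals contained in the image have not changed.
So only finitely many tracks have to be inspected.

\subsection{Proof of Lemma~\ref{lem:main}}

Assertion (c) follows from Lemma~\ref{lem:tracks}, since $N\ge50$.
If $E$ avoids $\cV$, then every embedding in $T(E)$ is legal.
So $T(E)$ is $\cF$-free, and it is $(r+1)$-vertex-critical by Lemma~\ref{lem:tracks}(a).

Now let $G$ be any $\cF$-free graph that is not $r$-colorable.
We prove that $G$ is $(r+1)$-colorable and contains an induced track $T(E')$ such that $E'$ avoids $\cV$.
This gives (b).
It also gives (a), since if $G$ is vertex-critical it must equal this track.

\begin{claim}\label{clm:label}
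There is a set $F\subseteq V(G)$, with a bijection from $F$ to the frame, such that for every $Y\subseteq V(G)$ with $|Y|\le N_1$ the bijection extends to a legal embedding of $G|(F\cup Y)$ in a track.
\end{claim}
\begin{proof}
Let $R$ be given by Lemma~\ref{lem:frame}.
There are at most $N_0^{3p+1}$ bijections from a subset of $R$ to the frame.
Suppose that each of them fails for some set $Y$.
The union of $R$ and these sets has at most $N$ vertices, so it induces a graph with a legal embedding.
By the choice of $R$, this embedding maps a subset of $R$ onto the frame.
That bijection does not fail for its set $Y$, a contradiction.
\end{proof}

We identify $F$ with the frame, and call the embeddings in Claim~\ref{clm:label} \emph{faithful}.
For a faithful embedding $\iota$, we write $\iota(x)$ for the index of the image of $x$.
Let $U=V(G)\setminus F$.
Faithful embeddings map the vertices of $U$ to inner vertices.
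By Lemma~\ref{lem:tracks}(c), the value $\iota(x)\bmod p$ is the same for all faithful embeddings defined on $x$.
We call it the residue of $x$.

The only edge of $\Gamma$ whose ends have indices congruent modulo $r$ is $v_0v_n$.
Hence the residues modulo $r$ give an $r$-coloring of $G\setminus\{v_0\}$, and $G$ is $(r+1)$-colorable.

Let $s$ be the last vertex of the initial part of the frame, and let $z$ be the first vertex of the final part.
Their residues are $-1$ and $0$.
For $x\in U\cup\{s\}$ and $y\in U\cup\{z\}$, we write $x\to y$ if $x$ and $y$ are adjacent and the residue of $y$ is one more than that of $x$.
When their residues are related in this way, Lemma~\ref{lem:tracks}(b) shows that
\begin{equation}\label{eq:arc}
x\to y\quad\text{if and only if}\quad \iota(y)\le\iota(x)+1
\end{equation}
for every faithful embedding $\iota$ defined on $x$ and $y$.

\begin{claim}\label{clm:back}
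Let $s=y_0\to y_1\to\dots\to y_h$ with $y_h\neq z$, and let $y\in U\cup\{z\}$.
Let $\iota$ be a faithful embedding defined on $y$ and on every $y_g$ with $g>h-p$.
If $\iota(y)\le\iota(y_h)+1$, then $y_g\to y$ for some $g\le h$.
\end{claim}
\begin{proof}
Choose $d\in\{0,\dots,p-1\}$ with $\iota(y)\equiv\iota(y_h)+1-d\pmod p$.
Then $\iota(y)\le\iota(y_h)+1-d$.
By \eqref{eq:arc}, each step of the path raises the index by at most one.
If $d>h$, we get $\iota(y)\le\iota(s)+h+1-d\le\iota(s)$, which is impossible.
So $d\le h$ and $\iota(y)\le\iota(y_{h-d})+1$.
The residue of $y$ is one more than that of $y_{h-d}$, and \eqref{eq:arc} gives $y_{h-d}\to y$.
\end{proof}

\begin{claim}\label{clm:path}
There is a directed path from $s$ to $z$.
\end{claim}
\begin{proof}
Suppose not.
Let $A$ consist of the initial part of the frame and all vertices reachable from $s$.
Then $A$ is disjoint from the final part.
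Working modulo $r$, color each vertex of $A$ by its residue, and each other vertex by its residue minus one.
Some edge $xy$ has both ends of the same color.

If both ends are in $A$, or neither is, then their residues are congruent modulo $r$.
So the edge is $v_0v_n$, which has exactly one end in $A$.
This is a contradiction, and we may assume that $x\in A$ and $y\notin A$.

Take a faithful embedding $\iota$ defined on $x$ and $y$.
If $x$ is reachable from $s$, let it also be defined on the last $p$ vertices of a directed path from $s$ to $x$, or on the whole path if it is shorter.
We claim that $\iota(y)>\iota(x)+1$.
This is clear if $x\in F\setminus\{s\}$ or $y\in F\setminus\{z\}$.
Otherwise it follows from Claim~\ref{clm:back}, because $y$ is not reachable.
Since $x$ and $y$ have the same color, $\iota(y)-\iota(x)\equiv1\pmod r$.
Their images are therefore non-adjacent in $\Gamma$, a contradiction.
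\end{proof}

Let $s=y_0\to y_1\to\dots\to y_L=z$ be a shortest directed path.
The vertices $s$ and $z$ are non-adjacent, and the residues increase by one along the path.
Hence $L=pm'+1$ for some $m'\ge1$.
Divide $y_1,\dots,y_{L-1}$ into $m'$ rows by putting $w(t,a)=y_{p(t-1)+a+1}$ for $t\in[m']$ and $0\le a<p$.
The residue of $w(t,a)$ is $a$.

Let $J\subseteq[m']$ be a set of at most four rows, or a union of three intervals of length at most $\lambda$.
Let $H_J$ consist of $0$, $L$, and all $h$ such that $y_h$ lies in a row of $J$.
By the choice of $N_1$, there is a faithful embedding $\iota$ defined on every $y_g$ with $|g-h|\le p$ for some $h\in H_J$.
We call such an embedding \emph{adequate for $J$}.

\begin{claim}\label{clm:rigid}
Let $\iota$ be adequate for $J$, and let $h<h'$ belong to $H_J$.
Then $\iota(y_{h'})=\iota(y_h)+1$ if $h'=h+1$, and $\iota(y_{h'})\ge\iota(y_h)+2$ otherwise.
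\end{claim}
\begin{proof}
Suppose that $h'\ge h+2$ and $\iota(y_{h'})\le\iota(y_h)+1$.
Claim~\ref{clm:back} gives $y_g\to y_{h'}$ for some $g\le h$.
This is a shortcut, contrary to the choice of the path.

Now let $h'=h+1$.
The same argument applies to the pair $y_h,y_{h+2}$ if $h+2\le L$, and to the pair $y_{h-1},y_{h+1}$ otherwise.
So the index rises by at least two along two steps, one of which is $y_h\to y_{h+1}$.
By \eqref{eq:arc}, each of these steps raises it by exactly one.
\end{proof}

By Claim~\ref{clm:rigid}, an adequate embedding maps the rows of $J$ onto rows of a track and preserves their order.
Two of them have consecutive images exactly when they are consecutive.
Since $0,L\in H_J$, the image of a row is first or last exactly when the row itself is.

Let $T'$ be the track with $m'$ rows and empty staircase.
Match $F$ with its frame, and $w(t,a)$ with $v(t,a)$.
Any two vertices of $F\cup\{y_1,\dots,y_{L-1}\}$ lie in $F$ and at most two rows.
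So \eqref{eq:determined} and Claim~\ref{clm:rigid} show that their adjacency in $G$ agrees with that in $T'$, except possibly for pairs $w(t,3),w(t',b)$.
Let $E'$ be the set of all $(t,t')$ for which the adjacency of this pair differs from that in $T'$.

In a track with empty staircase, the pairs $v(t,3),v(t',b)$ are all adjacent in the dense type, and all non-adjacent in the sparse type.
Therefore, if an embedding in $T(E)$ is adequate for $J$, it identifies $E'\cap(J\times J)$ with the restriction of $E$ to the corresponding rows.
Applying this to sets of at most four rows shows that $E'$ is a staircase.
Applying it to three intervals of length at most $\lambda$ shows that the view of $E'$ on them equals a view of $E$ on rows contained in the image.
The embedding is legal, so this view is not in $\cV$.

Thus $F\cup\{y_1,\dots,y_{L-1}\}$ induces the track $T(E')$, and $E'$ avoids $\cV$.
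This proves Lemma~\ref{lem:main}.

\section{Proof of Theorem~\ref{thm:paths} and Theorem~\ref{thm:2P2}}\label{sec:together}

The two types give the cases $k=4$ and $k=9$.
For larger $k$ we add \emph{universal} vertices, that is, vertices adjacent to all others.

\begin{lemma}\label{lem:join}
From a finite family $\cF$ one can compute a finite family $\cF^+$ such that a graph is $\cF^+$-free if and only if it is $\cF$-free or arises from an $\cF$-free graph by adding a universal vertex.
If all $\cF$-free graphs are $k$-colorable, then all $\cF^+$-free graphs are $(k+1)$-colorable, and the $(k+1)$-vertex-critical ones are exactly those that arise in this way from $k$-vertex-critical $\cF$-free graphs.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the class described in the first sentence.
It is closed under taking induced subgraphs.
Let $N\ge1$ bound the orders of the members of $\cF$.
We show that every $G\notin\mathcal C$ has an induced subgraph outside $\mathcal C$ with at most $2N$ vertices.
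Then we can let $\cF^+$ consist of the graphs outside $\mathcal C$ with at most $2N$ vertices.

If $G$ has a universal vertex $v$, then $G\setminus\{v\}$ contains an induced copy of some $H\in\cF$.
This copy together with $v$ is not in $\mathcal C$, because deleting any universal vertex from it leaves a copy of $H$.
If $G$ has no universal vertex, take an induced copy of some $H\in\cF$ and add a non-neighbor of each of its vertices.
The resulting graph contains $H$ and has no universal vertex, so it is not in $\mathcal C$.

The second sentence holds because adding a universal vertex raises the chromatic number by one, and the new graph is vertex-critical exactly when the old one is.
\end{proof}

We recall the two theorems and prove them together.

\firstmain*

\secondmain*

\begin{proof}
The answer to the Finiteness Problem is yes exactly when there is an $n$ such that no graph with more than $n$ vertices is both $k$-vertex-critical and $\cF$-free.
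So the problem belongs to $\Sigma_2$.

For hardness, use the sparse type for Theorem~\ref{thm:paths} and the dense type for Theorem~\ref{thm:2P2}.
Given a Turing machine, compute $\cV$ by Lemma~\ref{lem:views} and then $\cF$ by Lemma~\ref{lem:main}.
There are finitely many tracks with $m$ rows, and each has $p(m+3)+1$ vertices.
Therefore, for $k=r+1$, the following holds.
\begin{equation}\label{eq:reduction}
\begin{minipage}[c]{0.85\textwidth}\em
There is no $k$-vertex-critical $\cF$-free graph if and only if the machine never visits its designated state.
There are finitely many if and only if it visits that state finitely often.
\end{minipage}
\end{equation}
For larger $k$, apply Lemma~\ref{lem:join} $k-r-1$ times, which Lemma~\ref{lem:main}(b) allows.
Then \eqref{eq:reduction} holds for the resulting family and the given $k$.

Neither $P_{50}$ nor $2P_2$ has a universal vertex.
So, by Lemma~\ref{lem:main}(c), we may add $P_{50}$ or $2P_2$, respectively, to the family without changing the class.
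We have reduced a $\Sigma_2$-complete problem to the Finiteness Problem, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The first case is Theorem~\ref{thm:Rza}.
A $2P_2$-free linear forest has at most one component with an edge, and that component has at most four vertices.
So in the second case $H$ contains an induced $2P_2$.
Adding $H$ to a family that contains $2P_2$ does not change the class, and Theorem~\ref{thm:2P2} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
All $\cF$-free graphs are $(k-1)$-colorable exactly when none of them is $k$-vertex-critical.
For (a), apply \eqref{eq:reduction} to a machine that simulates a given computation and, if that computation halts, stays in the designated state forever.
For (b), let the machine visit the designated state just once if the computation halts, and never otherwise.
The number of critical graphs is then always finite.
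A computable bound on their order would let us test whether one exists, and so decide the halting problem.
\end{proof}

\end{document}
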